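\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[A short construction of pseudo-automorphisms]
{A short construction of pseudo-automorphisms on blowups of products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Perroni and Zhang: for $r\ge 3$ and
$\frac1p+\frac1q+\frac1r<1$, every Coxeter element of $W(T_{p,q,r})$ is induced by a
pseudo-automorphism of a blowup of $(\PP^{r-1})^{p-1}$ at $q+r$ points of a cuspidal curve.
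The points are given by closed formulas, uniform in $p,q,r$. The only substantial thing to check is
that they are distinct, and this follows on replacing the dynamical degree by its inverse in
one equation.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex.

A \emph{pseudo-isomorphism} of smooth projective varieties is a birational map that restricts to an
isomorphism between open subsets whose complements have codimension at least two. When source and
target agree, it is a \emph{pseudo-automorphism}. Pullback of divisor classes by such maps respects
composition. So for a pseudo-automorphism $f$ of a rational manifold $X$, where
$\operatorname{Pic}X=H^2(X,\Z)$, the first dynamical degree
$d_1(f)=\lim_\nu\|(f^\nu)^*|H^2\|^{1/\nu}$ (cf.~\cite{DS}) is the spectral radius $\rho(f^*|H^2)$.

Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{PZ}.

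\begin{theorem}[Perroni--Zhang]\label{A}
Let $p,q\ge2$ and $r\ge3$ satisfy $\frac1p+\frac1q+\frac1r<1$, and let $w$ be any Coxeter element of
$W(T_{p,q,r})$ {\rm(cf.~\ref{weyl})}. One can choose a cuspidal curve $C\subset(\PP^{r-1})^{p-1}$ of
multi-degree $r$, and $q+r$ distinct smooth points of $C$, so that the blowup $X$ of
$(\PP^{r-1})^{p-1}$ at these points has a pseudo-automorphism $f$ with
$$f^*|H^2(X,\Z)=w,\qquad d_1(f)=\rho(w)>1 .$$
\end{theorem}

The curve $C$ has arithmetic genus one, and each factor embeds it by a complete linear system of
degree $r$. The basis of $H^2(X,\Z)$ is the usual one, made of hyperplane classes and exceptional divisors.

The proof also shows that $d_1(f)$ is the unique solution $\lambda>1$ of
\begin{equation}\label{char}
\frac1{[p]}+\frac1{[q]}+\frac1{[r]}=2-\lambda,
\qquad\text{where}\quad [n]:=\frac{\lambda^n-1}{\lambda-1}.
\end{equation}
For $\{p,q,r\}=\{2,3,7\}$ this is Lehmer's number $1.17628\dots$. Equation \eqref{char} is a form of the
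known Coxeter polynomial of a star (cf.~\cite{MRS}).

The proof in \cite{PZ} extends McMullen's construction for surfaces \cite{Mc07}. It lets the whole
Weyl group act on marked curves, and it follows the curve through Cremona maps by intersection
theory, first for $p=2$ and then for $p\ge3$. It also needs the leading eigenvector to be orthogonal to none of the
infinitely many roots, for which it relies on \cite[Theorems 2.6 and 2.7]{Mc07}.
Bedford, Diller and Kim \cite{BDK}, building on \cite{Di}, gave a more concrete approach. They
describe the basic Cremona maps that preserve the curve, and deduce formulas on
$\PP^{r-1}$, with a sketch for a product of two factors.

Like them, we use a single Cremona map and solve an affine recursion on the curve. Three things
make the proof short.
\begin{itemize}
\item[(1)] We write the eigenvector in closed form for all $p,q,r$. The condition on all roots is then
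replaced by the inequality $[i]/[r]+[j]/[q]\ne1$, which is immediate from the Galois
conjugacy of $\lambda$ and $\lambda^{-1}$ (Proposition \ref{eigen}).
\item[(2)] In suitable coordinates, the effect of the Cremona map on the curve is the cancellation of a
common denominator (Proposition \ref{step}).
\item[(3)] All Coxeter elements arise from one of them by renumbering the points and the factors
(Lemma \ref{tree}).
\end{itemize}

Several ingredients are borrowed. The use of Galois conjugation to rule out degenerate configurations goes back to \cite{Mc07}, and
Lemma \ref{lorentz} is a standard fact about Salem numbers (cf.~\cite{Mc02}).
For $p=2$, the coordinates in (2) are the rational case of those of Kajiwara, Masuda, Noumi, Ohta and
Yamada \cite[\S4]{KMNOY}; their behaviour under the Cremona map is computed in \cite[\S5.2]{ET}.
Lemma \ref{tree} refines the usual conjugacy argument (cf.~\cite[\S3.16]{Hu}, \cite{EE}), and Lemma
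\ref{cremona} is known from \cite{DO} and \cite{Mu}. We prove each of these in the form needed, and quote no
result from the papers above.

Section \ref{prelim} introduces the Weyl group and the marked curves, and finds the eigenvector.
Section \ref{main} states a realization criterion, which also contains the more general
\cite[Theorem 3.1]{PZ}. Section \ref{proofs} proves the criterion and Theorem \ref{A}.

\section{Preliminaries}\label{prelim}

Fix $p,q\ge2$ and $r\ge3$, and put $m=q+r$ and $V=(\PP^{r-1})^{p-1}$.

\begin{setup}\label{weyl}
{\bf The Weyl group and its Coxeter elements}
\end{setup}

Let $\Lambda$ be the lattice with basis $h_1,\dots,h_{p-1},e_1,\dots,e_m$ and quadratic form
$$\Big(\sum a_kh_k+\sum b_je_j\Big)^2=(r-1)\Big(\sum a_k\Big)^2-\sum a_k^2-\sum b_j^2 .$$
The form is negative definite on the hyperplane $\sum a_k=0$, and $h_1^2>0$. So it is Lorentzian,
with one positive direction. Put
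$$u_k=h_k-e_1-\dots-e_r\qquad(1\le k<p).$$
The $u_k$ and the $e_j$ form another basis of $\Lambda$.

The \emph{simple roots} are $u_1$, the $e_j-e_{j+1}$ and the $h_{k+1}-h_k$. Joining those that are not
orthogonal gives the tree $T_{p,q,r}$. The group $W=W(T_{p,q,r})$ is generated by the reflections
$x\mapsto x+(x\cdot\alpha)\alpha$ in the simple roots $\alpha$. A \emph{Coxeter element} is a product of
all these reflections, each taken once, in any order.

The reflections in $e_j-e_{j+1}$ and $h_{k+1}-h_k$ are transpositions of basis vectors. They generate
the group $S=\mathfrak S_m\times\mathfrak S_{p-1}$ of permutations of the $e_j$ and of the $h_k$.
The reflection $s$ in $u_1$ is given by
\begin{equation}\label{s}
\begin{aligned}
s(e_i)&=e_i+u_1\quad(i\le r), &\qquad s(u_1)&=-u_1,\\
s(e_j)&=e_j\quad(j>r), & s(u_k)&=u_k-u_1\quad(k\ge2).
\end{aligned}
\end{equation}

\begin{lemma}\label{tree}
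Any two Coxeter elements are conjugate by an element of $S$.
\end{lemma}

\begin{proof}
An ordering of the simple roots orients each edge of the tree. The product depends only on this
orientation, because reflections at non-adjacent vertices commute. So it suffices to reverse one
given edge by conjugating within $S$. Deleting that edge cuts the tree in two. Let $A$ be the
subproduct over the part containing $u_1$, and $B\in S$ the subproduct over the other part. Our
Coxeter element is $AB$ or $BA$. These two are conjugate by $B$, and their orientations differ exactly at the given edge.
\end{proof}

\begin{lemma}\label{lorentz}
Let $\lambda$ be an eigenvalue of $w\in W$ with $|\lambda|>1$. Then $\lambda$ and $\lambda^{-1}$ are the
only eigenvalues of $w$ off the unit circle, and they are Galois conjugate.
\end{lemma}

\begin{proof}
The vectors $x\in\Lambda\otimes\R$ with $w^\nu x\to0$ as $\nu\to+\infty$ form a subspace, whose dimension
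is the number of eigenvalues in the open unit disc. It is totally isotropic, since
$x\cdot y=w^\nu x\cdot w^\nu y$, so its dimension is at most one. The spectrum of an isometry is stable under
inversion, and the first claim follows. The conjugates of $\lambda$ are eigenvalues of $w$, and their
product is $\pm1$ because $w\in\mathrm{GL}(\Lambda)$. Hence $\lambda^{-1}$ is among them.
\end{proof}

\begin{setup}\label{curve}
{\bf Marked cuspidal curves}
\end{setup}

Let $C=\C\cup\{\infty\}$ be the cuspidal curve of arithmetic genus one, with coordinate $t$. A rational
function is regular at the cusp when its expansion at $\infty$ has the form
$a_0+a_2t^{-2}+a_3t^{-3}+\cdots$. If $D$ is $r$ times the point $a\in\C$ and $z=t-a$, then
$1,z^{-2},\dots,z^{-r}$ is a basis of $H^0(C,\OO_C(D))$. So $|D|$ embeds $C$ in $\PP^{r-1}$ by
$t\mapsto\gamma(t-a)$, where
$$\gamma(z)=[1:z:\dots:z^{r-2}:z^r].$$

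By a \emph{marking} we mean a homomorphism $\xi:\Lambda\to\C$. We record it by the numbers
$$t_j=\xi(e_j),\qquad \delta_k=\xi(u_k),$$
and call it \emph{admissible} if the $t_j$ are distinct and the $\delta_k$ are non-zero.
It defines an embedding of multi-degree $r$,
$$\Gamma_\xi:C\to V,\qquad
\Gamma_\xi(t)=\Big(\gamma\big(t-\xi(h_k)/r\big)\Big)_{1\le k<p}.$$
When the $t_j$ are distinct, let $X_\xi$ be the blowup of $V$ at the points $P_j=\Gamma_\xi(t_j)$. We identify
$H^2(X_\xi,\Z)$ with $\Lambda$: the hyperplane class of the $k$-th factor is $h_k$, and the exceptional
divisor $E_j$ over $P_j$ has class $e_j$.

A pseudo-isomorphism $f:X_\xi\dashrightarrow X_\eta$ \emph{induces} $g\in W$ if $f^*=g$. If $f$ and $f'$
induce $g$ and $g'$, then $f'\circ f$ induces $gg'$.

\begin{lemma}\label{linear}
Suppose that the $t_j$ are distinct.
\begin{itemize}
\item[(1)] For $\sigma\in S$, there is an isomorphism $X_\xi\to X_{\xi\circ\sigma}$ inducing $\sigma$.
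\item[(2)] For $\mu\in\C^*$, there is an isomorphism $X_{\mu\xi}\to X_\xi$ inducing the identity.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), renumber the points and the factors. For (2), the matrix
$\operatorname{diag}(1,\mu,\dots,\mu^{r-2},\mu^r)$, acting on every factor, takes $\Gamma_\xi(t)$ to
$\Gamma_{\mu\xi}(\mu t)$.
\end{proof}

\begin{setup}
{\bf An explicit eigenvector}
\end{setup}

Let $\pi\in S$ be the cyclic shift $e_j\mapsto e_{j+1}$, $h_k\mapsto h_{k+1}$, with indices modulo $m$ and
$p-1$ respectively. It is the product of the adjacent transpositions, so $w_0=s\pi$ is a Coxeter element. Put
$e_0=e_m$ and $u_p=0$. From \eqref{s} and $\pi(u_k)=\pi(h_k)-e_2-\dots-e_{r+1}$ we get
\begin{equation}\label{w0}
\begin{aligned}
w_0(e_i)&=e_{i+1}+u_1 &&(0\le i<r),\\
w_0(e_{r+j})&=e_{r+j+1} &&(0\le j<q),\\
w_0(u_k)&=u_{k+1}+e_1-e_{r+1}\quad &&(1\le k<p).
\end{aligned}
\end{equation}

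\begin{proposition}\label{eigen}
If $\frac1p+\frac1q+\frac1r<1$, then \eqref{char} has a solution $\lambda>1$. For any such solution, put
$c=1/(\lambda^q-1)$ and define a marking $\xi$ by
$$t_i=c+1-\frac{[i]}{[r]},\qquad t_{r+j}=c+\frac{[j]}{[q]},\qquad \delta_k=1-\frac{[k]}{[p]}$$
for $0\le i\le r$, $0\le j\le q$ and $1\le k\le p$. Then $\xi\circ w_0=\lambda\xi$, and both $\xi$ and
$\xi\circ s$ are admissible.
\end{proposition}

\begin{proof}
The left side of \eqref{char} is smaller than the right side as $\lambda\to1$, and larger at
$\lambda=2$. So a solution exists. The formulas are consistent: they give $t_r=c$, $t_0=t_m=c+1$ and
$\delta_p=0$. Using $[n+1]=\lambda[n]+1$, $(\lambda-1)c=1/[q]$ and \eqref{char}, we find
\begin{align*}
\lambda t_i-t_{i+1}&=\lambda-1+\tfrac1{[q]}+\tfrac1{[r]}=1-\tfrac1{[p]}=\delta_1 &&(0\le i<r),\\
\lambda t_{r+j}-t_{r+j+1}&=(\lambda-1)c-\tfrac1{[q]}=0 &&(0\le j<q),\\
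\lambda\delta_k-\delta_{k+1}&=\lambda-1+\tfrac1{[p]}=1-\tfrac1{[r]}-\tfrac1{[q]}=t_1-t_{r+1} &&(1\le k<p).
\end{align*}
By \eqref{w0}, this says that $\xi\circ w_0=\lambda\xi$. In particular, $\lambda$ is an eigenvalue of $w_0$.

We have $t_0>t_1>\dots>t_r$ and $t_r<t_{r+1}<\dots<t_m=t_0$. So the only possible coincidence among
$t_1,\dots,t_m$ is $t_i=t_{r+j}$ with $0<i<r$ and $0<j<q$, that is,
$$\frac{[i]}{[r]}+\frac{[j]}{[q]}=1 .$$
By Lemma \ref{lorentz}, this equation would remain true with $\lambda^{-1}$ in place of $\lambda$. But that
substitution multiplies the two positive terms on the left by $\lambda^{r-i}>1$ and $\lambda^{q-j}>1$.
Hence the $t_j$ are distinct.

Since $\xi\circ s=\lambda\,\xi\circ\pi^{-1}$, the values of $\xi\circ s$ on the $e_j$ are distinct as well.
Finally, $\delta_1>\dots>\delta_{p-1}>0$, so by \eqref{s} neither $\xi$ nor $\xi\circ s$ vanishes on any of
$u_1,\dots,u_{p-1}$.
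\end{proof}

\section{Main Theorem}\label{main}

Theorem \ref{A} will come from case (1) of the criterion below. Case (2) has nearly the same proof,
so we include it. A \emph{real root} is an image of a simple root under $W$.

\begin{theorem}\label{B}
Let $w\in W$, and let $\xi$ be a marking with $\xi\circ w=\mu\xi$ for some $\mu\in\C^*$. Assume one of the
following.
\begin{itemize}
\item[(1)] We have $w=s\sigma$ with $\sigma\in S$, and both $\xi$ and $\xi\circ s$ are admissible.
\item[(2)] The marking $\xi$ vanishes on no real root.
\end{itemize}
Then $X_\xi$ has a pseudo-automorphism $f$ inducing $w$, and so $d_1(f)=\rho(w)$. Any eigenvalue $\lambda$
of $w$ with $|\lambda|>1$ is equal to $d_1(f)$.
\end{theorem}

If $w(v)=\lambda v$ and $v$ is orthogonal to no real root, then case (2) applies to $\xi(x)=x\cdot v$ with
$\mu=\lambda^{-1}$. This gives \cite[Theorem 3.1]{PZ}; the marked curve used there is ours, with the origin of
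$C$ moved to $\xi(h_1)/r$.

\section{Proof of the theorems}\label{proofs}

Write a point of $V$ as $(x_1,\dots,x_{p-1})$ with $x_k=[x_{k,1}:\dots:x_{k,r}]$. Let $O_i\in V$ be the point
whose components are all equal to the $i$-th coordinate vertex, and let $Y$ be the blowup of $V$ at
$O_1,\dots,O_r$. Thus $H^2(Y,\Z)$ is the sublattice of $\Lambda$ spanned by the $h_k$ and $e_1,\dots,e_r$.
With division taken coordinatewise, the Cremona map
$$\Psi(x_1,\dots,x_{p-1})=(1/x_1,\ x_2/x_1,\ \dots,\ x_{p-1}/x_1)$$
is a regular involution of the open set $U=\{x_{1,1}\cdots x_{1,r}\ne0\}$, which we also view inside $Y$.

\begin{lemma}\label{cremona}
The map $\Psi$ is a pseudo-automorphism of $Y$, and $\Psi^*=s$ on $H^2(Y,\Z)$.
\end{lemma}

\begin{proof}
Let $H_{k,i}\subset Y$ be the strict transform of $\{x_{k,i}=0\}$. Its class is $u_k+e_i$. The complement of $U$
in $Y$ is the union of the exceptional divisors $E_i$ and the divisors $H_{1,i}$.

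A chart of $Y$ along $E_1=\{\epsilon=0\}$ is given by $x_k=[1:\epsilon y_k]$, where $y_k\in\C^{r-1}$ and the
first entry of $y_1$ is $1$. Where no entry of $y_1$ vanishes,
$$\Psi=\big([\epsilon:1/y_1],\ [1:y_2/y_1],\ \dots,\ [1:y_{p-1}/y_1]\big).$$
This is an open embedding into $V$, and its image misses the $O_i$ because $r\ge3$. It takes
$\{\epsilon=0\}$ onto a dense subset of $H_{1,1}$. By symmetry, and since $\Psi=\Psi^{-1}$, the map $\Psi$ is
a local isomorphism at the general points of $E_i$ and $H_{1,i}$, and exchanges these two divisors. So it is a
pseudo-automorphism. Its formula on $U$ shows that it preserves $H_{k,i}$ for $k\ge2$.

Thus $\Psi^*$ exchanges $e_i$ with $u_1+e_i$, and fixes $u_k+e_i$ for $k\ge2$. By \eqref{s}, so does $s$, and these
classes generate $H^2(Y,\Z)$.
\end{proof}

\begin{lemma}\label{coord}
If $\xi$ is admissible, then after a linear change of coordinates in each factor, the $k$-th component of
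$\Gamma_\xi(t)$ is
$$\Big[\frac{t-t_1-\delta_k}{t-t_1}:\dots:\frac{t-t_r-\delta_k}{t-t_r}\Big],$$
and $P_i=O_i$ for $i\le r$.
\end{lemma}

\begin{proof}
Put $z=t-\xi(h_k)/r$. The span of $1,z,\dots,z^{r-2},z^r$ contains every polynomial of degree $r$ in $t$ whose
roots add up to $\xi(h_k)=t_1+\dots+t_r+\delta_k$. In particular, it contains
$$g_i(t)=(t-t_i-\delta_k)\prod_{l\le r,\ l\ne i}(t-t_l)\qquad(1\le i\le r).$$
The matrix $(g_i(t_l))_{i,l\le r}$ is diagonal, and it is invertible by admissibility. So the $g_i$ are a basis of the
span. Take them as coordinates and divide by $\prod_{l\le r}(t-t_l)$.
\end{proof}

\begin{proposition}\label{step}
If $\xi$ and $\xi'=\xi\circ s$ are admissible, there is a pseudo-isomorphism
$X_\xi\dashrightarrow X_{\xi'}$ inducing $s$.
\end{proposition}

\begin{proof}
Primes will refer to $\xi'$. By \eqref{s},
$$t_i'=t_i+\delta_1\ \ (i\le r),\qquad t_j'=t_j\ \ (j>r),\qquad
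\delta_1'=-\delta_1,\qquad \delta_k'=\delta_k-\delta_1\ \ (k\ge2).$$
Use the coordinates of Lemma \ref{coord} for $\xi$ on the source and for $\xi'$ on the target. If $t\in\C$ is
different from $t_i$ and $t_i'$ for all $i\le r$, then $\Gamma_\xi(t)\in U$. The $i$-th coordinates of the first
and the $k$-th components of $\Psi(\Gamma_\xi(t))$ are
$$\frac{t-t_i}{t-t_i-\delta_1}=\frac{t-t_i'-\delta_1'}{t-t_i'}
\qquad\text{and}\qquad
\frac{t-t_i-\delta_k}{t-t_i-\delta_1}=\frac{t-t_i'-\delta_k'}{t-t_i'}\quad(k\ge2).$$
In other words, $\Psi(\Gamma_\xi(t))=\Gamma_{\xi'}(t)$. By admissibility, this applies to $t=t_j=t_j'$ for each $j>r$.

So $X_\xi$ and $X_{\xi'}$ are the blowups of $Y$ at points $P_j$ and $P_j'$ $(j>r)$ of $U$, and the
automorphism $\Psi|_U$ takes $P_j$ to $P_j'$. Hence the pseudo-automorphism of Lemma \ref{cremona} lifts to a
pseudo-isomorphism $X_\xi\dashrightarrow X_{\xi'}$. The lift acts as $s$ on classes pulled back from $Y$. It takes
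$E_j$ to $E_j'$ for $j>r$, so it induces $s$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{B}}
\end{setup}

In case (1), Proposition \ref{step} and Lemma \ref{linear} give maps
$$X_\xi\dashrightarrow X_{\xi\circ s}\ \xrightarrow{\ \sim\ }\ X_{\xi\circ s\sigma}=X_{\mu\xi}
\ \xrightarrow{\ \sim\ }\ X_\xi$$
inducing $s$, $\sigma$ and the identity. Their composite $f$ induces $s\sigma=w$.

In case (2), $\xi\circ g$ is admissible for every $g\in W$, because the $e_j-e_l$ $(j\ne l)$ and the $u_k$ are real
roots. Write $w$ as a product of elements of $S\cup\{s\}$. One map for each factor gives
$X_\xi\dashrightarrow X_{\xi\circ w}=X_{\mu\xi}$ inducing $w$, and we again finish with Lemma \ref{linear}(2).

Finally, let $\lambda$ be an eigenvalue with $|\lambda|>1$. By Lemma \ref{lorentz}, $\lambda$ is real and
$|\lambda|=\rho(w)$. A real eigenvector for $\lambda$ is isotropic. Each simple reflection fixes a vector of positive
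square, so $W$ preserves each half of the light cone. Hence $\lambda>0$, and $\lambda=\rho(w)=d_1(f)$. \qed

\begin{setup}
{\bf Proof of Theorem \ref{A}}
\end{setup}

Take $\lambda$ and $\xi$ from Proposition \ref{eigen}. By case (1) of Theorem \ref{B}, the blowup $X_\xi$ has a
pseudo-automorphism $f_0$ inducing $w_0$, and $d_1(f_0)=\rho(w_0)=\lambda>1$. By Lemma \ref{tree}, the given
Coxeter element is $w=\sigma^{-1}w_0\sigma$ for some $\sigma\in S$. Let
$\phi:X_\xi\to X:=X_{\xi\circ\sigma}$ be the isomorphism of Lemma \ref{linear}(1). Then $X$ is the blowup of $V$ at
$q+r$ distinct smooth points of $\Gamma_{\xi\circ\sigma}(C)$, and $f=\phi\circ f_0\circ\phi^{-1}$ induces $w$.
Therefore $d_1(f)=\rho(w)=\lambda>1$. \qed

\end{document}
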